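\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\qq}{{\mathbf q}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\ww}{{\mathbf w}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}
\newcommand{\Dup}{\overline{D}}
\newcommand{\Dlo}{\underline{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\numberwithin{equation}{section}

\begin{document}
\title[Quasi-convexity and equilibrium measures]{Quasi-convexity and equilibrium measures\\ in the Hammersley model with random weights}
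\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cator and Pimentel showed that the spatially ergodic equilibrium measures of the Hammersley interacting fluid system are exactly those given by Busemann functions, and they computed their intensities. In this paper we give a short, self-contained proof of their theorem, including the existence of the Busemann limits. It needs neither semi-infinite geodesics nor a rate of convergence in the shape theorem. It rests on a three-point inequality, which says that the difference of two last-passage profiles is quasi-convex. The only assumption on the weights is that the shape function is finite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Busemann function measures how much farther one point is than another from a source placed at infinity. In last-passage percolation, such functions also describe the steady states of an interacting system on the line. We study this correspondence in the Hammersley model with random weights. The \emph{environment} is a Poisson process of intensity one in $\R^2$, whose points carry i.i.d.\ positive weights with distribution function $F$. For $\pp\leq\qq$ (coordinatewise), the last-passage time $L(\pp,\qq)$ is the largest weight collected by a continuous up-right path from $\pp$ to $\qq$, not counting a possible weight at $\pp$. A maximizing path is called a geodesic. Our standing assumption is
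\begin{equation}\label{eq:gamma}
\gamma=\gamma(F):=\sup_{r>0}\frac{\E L(\0,(r,r))}{r}<\infty\,.
\end{equation}
For an angle $\alpha\in(\pi,3\pi/2)$, the Busemann measure $\nu_\alpha$ on $\R$ is given by
\begin{equation}\label{eq:limit}
\nu_\alpha((x,y])=\lim\big\{L(\zz,(y,0))-L(\zz,(x,0))\big\}\,,
\end{equation}
where $\|\zz\|\to\infty$ and $\zz/\|\zz\|\to\vec\alpha:=(\cos\alpha,\sin\alpha)$. The existence of this limit is part of what we prove.

The last-passage times drive an interacting fluid system, which for unit weights is the particle process of Aldous \& Diaconis \cite{AlDi}. Assuming that $F$ has an exponential moment, Cator \& Pimentel \cite[Theorem 5.3]{CP} proved that $\nu_\alpha$ is time invariant for this system, that it is stationary and ergodic in space with intensity
\begin{equation}\label{eq:lambda}
\lambda(\alpha):=\frac{\gamma}{2}\sqrt{\tan\alpha}\,,
\end{equation}
and that there are no other spatially ergodic equilibria. Theorem \ref{thm:main} below gives all these conclusions under \eqref{eq:gamma}.

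\medskip
The proof in \cite{CP} follows the program of Newman \cite{Ne} (see also W\"uthrich \cite{Wu}, and Bakhtin, Cator \& Khanin \cite{BaCaKh}). A concentration inequality and a bound on $\gamma r-\E L(\0,(r,r))$ show that geodesics are nearly straight. This produces semi-infinite geodesics in direction $\alpha$, which are unique and coalesce by the argument of Licea \& Newman \cite{LiNe}. These steps are the subject of the companion paper \cite{CPshape}. The quantitative estimates are then used again in \cite{CP}, to show that $\nu_\alpha$ is integrable and to control exit points.

A second approach has since been developed for lattice models. Damron \& Hanson \cite{DaHa}, building on Hoffman \cite{Ho}, obtained stationary substitutes for Busemann functions as weak limits of averaged passage-time differences. Georgiou, Rassoul-Agha \& Sepp\"al\"ainen \cite{GeRaSe} obtained Busemann limits by squeezing them between stationary cocycles, which they built from the queueing fixed points of \cite{MaPr}. Janjigian \& Rassoul-Agha combined weak limits with squeezing in \cite{JaRa1}, and treated uniqueness of stationary polymers in \cite{JaRa2}; see \cite{JaRaSe} for uniqueness of cocycles in the corner growth model. In this approach one constructs a whole family of cocycles on the plane, identifies their means, and controls the direction of the paths that they generate.

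We borrow the averaged weak limit and the idea of squeezing from these works, but two observations let us skip those three steps. First, the difference between two last-passage profiles on a line is quasi-convex (Lemma \ref{lem:three}). This is a max-plus analogue of the variation diminishing property of totally positive kernels \cite{Ka}. It involves only three points, so it survives weak limits, and it turns an inequality between asymptotic slopes into an inequality between increments (Lemma \ref{lem:compare}). Second, by the scaling symmetry of the Poisson process, which is also used in \cite{CP}, a single comparison function on the line is enough. We need not know its slope, nor that it is ergodic or time invariant. Existence, integrability and intensity of $\nu_\alpha$ then come out of one computation, and the same comparison gives uniqueness.

The outside tools are the ergodic theorems of Birkhoff and Kingman, Chernoff's bound for i.i.d.\ sums, and Prokhorov's theorem. Existence and coalescence of semi-infinite geodesics are neither used nor reproved.

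\medskip
\paragraph{\bf Overview} Section \ref{sec:shape} contains the law of large numbers and the three-point inequality. In Section \ref{sec:busemann} we construct $\nu_\alpha$, compute its intensity, and check that it is the measure defined in \cite{CP}. In Section \ref{sec:fluid} we recall the fluid system and prove time invariance. In Section \ref{sec:unique} we state the main theorem and finish its proof.

\section{Shape function and crossing paths}\label{sec:shape}

The law of the environment is preserved by translations, by reflection in the diagonal, and by the maps $(x,t)\mapsto(rx,t/r)$, $r>0$. It is mixing under translations. The time $L(\pp,\qq)$ is monotone in the rectangle spanned by $\pp$ and $\qq$, and
\begin{equation}\label{eq:super}
L(\pp,\qq)\geq L(\pp,\mm)+L(\mm,\qq)\qquad(\pp\leq\mm\leq\qq)\,,
\end{equation}
with equality when $\mm$ lies on a geodesic from $\pp$ to $\qq$. We write $\pp<\qq$ for strict inequality in both coordinates, and put $f(x,t):=\gamma\sqrt{xt}$. By the symmetries above,
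\begin{equation}\label{eq:mean}
\E L(\pp,\qq)\leq\sup_{r>0}\frac{\E L(\0,r(\qq-\pp))}{r}=f(\qq-\pp)\qquad(\pp<\qq)\,.
\end{equation}

The hypothesis of \cite{CP}, that $c:=\int e^{ax}\,dF(x)<\infty$ for some $a>0$, implies \eqref{eq:gamma}. Indeed, $[0,r]^2$ contains on average $r^{2k}/(k!)^2$ increasing chains of $k$ Poisson points, so
\[\E e^{aL(\0,(r,r))}\leq\sum_{k\geq0}\frac{c^kr^{2k}}{(k!)^2}\leq e^{2r\sqrt c}\,,\]
and $\gamma\leq2\sqrt c/a$ by Jensen's inequality. (Baslingker, Spivak \& Vir\'ag \cite{BaSpVi} have characterized the laws $F$ satisfying \eqref{eq:gamma}; we do not need this.)

\begin{lem}\label{lem:lln}
Fix $\pp<\0$ and $\qq\in\R^2$. With probability one,
\[\limsup_{n\to\infty}\frac{L(n\pp,\qq)}{n}\leq f(-\pp)\qquad\mbox{and, if $\qq>\pp$,}\qquad\liminf_{n\to\infty}\frac{L(n\pp,n\qq)}{n}\geq f(\qq-\pp)\,.\]
\end{lem}
\begin{pf}
Choose $k$ with $\qq\leq-k\pp$. The array $X_{i,j}=L((j-k)\pp,(i-k)\pp)$, $0\leq i<j$, is integrable, superadditive, stationary and ergodic. By Kingman's theorem \cite{Ki}, $X_{0,n}/n$ converges a.s.\ to $\sup_n\E X_{0,n}/n\leq f(-\pp)$. Since $L(n\pp,\qq)\leq X_{0,n+k}$, the first claim follows.

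Given $\delta>0$, use \eqref{eq:mean} to choose $r$ such that $Y=L(\0,r(\qq-\pp))$ has mean at least $r(f(\qq-\pp)-\delta)$. By \eqref{eq:super}, $L(n\pp,n\qq)$ dominates a sum of $\lfloor n/r\rfloor$ independent copies of $Y$. As $Y\geq0$, Chernoff's bound applies to the lower tail of this sum, so $\P\big(L(n\pp,n\qq)<n(f(\qq-\pp)-2\delta)\big)$ decays exponentially in $n$. Borel-Cantelli gives the second claim.
\end{pf}

For $\zz=(z_1,z_2)$ with $z_2<0$, define the \emph{profile} of $\zz$ and its increments by
\[\ell_\zz(x):=L(\zz,(x,0))\,,\qquad D_\zz(x,y):=\ell_\zz(y)-\ell_\zz(x)\geq0\qquad(z_1\leq x\leq y)\,,\]
and set $\ell_\zz(x)=-\infty$ for $x<z_1$. Moving the source down or to the right increases the increments:
\begin{equation}\label{eq:cross}
D_\zz(x,y)\leq D_{\zz'}(x,y)\qquad\mbox{if }\ z_1\leq z_1'\leq x\leq y\ \mbox{ and }\ z_2'\leq z_2<0\,.
\end{equation}
This is the standard path-crossing inequality (see \cite{AlWi,GeRaSe}). To prove it, note that a geodesic from $\zz$ to $(y,0)$ must meet a geodesic from $\zz'$ to $(x,0)$. Exchanging their final parts at a common point gives $\ell_\zz(y)+\ell_{\zz'}(x)\leq\ell_\zz(x)+\ell_{\zz'}(y)$.

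\begin{lem}\label{lem:three}
Let $z_2<0$ and let $H=\sup_i\{c_i+\ell_{\ww_i}\}$, where the $c_i$ are real numbers and all the points $\ww_i$ have height at most $z_2$. Then $G=H-\ell_\zz$ satisfies
\begin{equation}\label{eq:three}
G(x_2)\leq\max\{G(x_1),G(x_3)\}\qquad(z_1\leq x_1<x_2<x_3)\,.
\end{equation}
\end{lem}
\begin{pf}
Adding constants and taking suprema preserve \eqref{eq:three}, so we may assume that $H=\ell_\ww$, and also that $\ell_\ww(x_2)>-\infty$. Let $\mm$ be a point of height $z_2$ on a geodesic from $\ww$ to $(x_2,0)$. By \eqref{eq:super}, $H\geq L(\ww,\mm)+\ell_\mm$, with equality at $x_2$. If $m_1\leq z_1$, then \eqref{eq:cross} gives
\[H(x_2)-H(x_1)\leq D_\mm(x_1,x_2)\leq D_\zz(x_1,x_2)\,,\]
that is, $G(x_2)\leq G(x_1)$. If $m_1>z_1$, it gives
\[H(x_3)-H(x_2)\geq D_\mm(x_2,x_3)\geq D_\zz(x_2,x_3)\,,\]
that is, $G(x_2)\leq G(x_3)$.
\end{pf}

Given the environment, call a function $H:\Q\to\R$ \emph{admissible} if $G=H-\ell_\zz$ satisfies \eqref{eq:three} for all $\zz\in\Q^2$ with $z_2<0$ and all rationals $z_1\leq x_1<x_2<x_3$. These are countably many closed conditions.

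\begin{lem}\label{lem:weak}
Let $H_n$ be random elements of $\R^\Q$, defined jointly with the environment, whose laws converge weakly to $\mu$ in the product topology. Suppose that each of the conditions above holds a.s.\ for $H_n$ once $n$ is large enough. Then the environment can be coupled with a function $H$ of law $\mu$ that is a.s.\ admissible.
\end{lem}
\begin{pf}
Let $W$ consist of the environment together with the countable array of the values $\ell_\zz(x)$, for rational $\zz$ and $x\geq z_1$. It takes values in a Polish space. The pairs $(H_n,W)$ are tight, because their marginals are. Any subsequential weak limit has marginals $\mu$ and the law of $W$, and it gives probability one to each of the closed conditions.
\end{pf}

\section{The Busemann measure}\label{sec:busemann}

For $\zz<\0$ let
\[s(\zz):=\frac\gamma2\sqrt{z_2/z_1}\,,\]
which is the derivative of $x\mapsto f((x,0)-\zz)$ at $x=0$. Then $\zz/\|\zz\|\to\vec\alpha$ if and only if $s(\zz)\to\lambda(\alpha)$. For $\lambda>0$ and $x<y$, define
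\[\Dup_\lambda(x,y):=\limsup_{\|\zz\|\to\infty,\ s(\zz)\to\lambda}D_\zz(x,y)\,,\qquad\Dlo_\lambda(x,y):=\liminf_{\|\zz\|\to\infty,\ s(\zz)\to\lambda}D_\zz(x,y)\,.\]
By \eqref{eq:cross}, restricting $\zz$ to $\Q^2$ changes nothing, so these are random variables with values in $[0,\infty]$. Translating the environment horizontally just translates their arguments.

We say that $H$ has \emph{slope} $\Lambda\in[0,\infty]$ if $H(x)/x\to\Lambda$ as $x\to\pm\infty$. The next lemma is the core of the paper.

\begin{lem}\label{lem:compare}
For almost every environment, the following holds for every admissible $H$ with a slope $\Lambda$, and all rationals $x<y$:
\[\Dup_\lambda(x,y)\leq H(y)-H(x)\ \mbox{ if }\lambda<\Lambda\,,\qquad H(y)-H(x)\leq\Dlo_\lambda(x,y)\ \mbox{ if }\lambda>\Lambda\,.\]
\end{lem}
\begin{pf}
Take an environment in which Lemma \ref{lem:lln} holds for all rational $\pp$ and $\qq$. Choose a rational point $\pp=(-b,-1)$ with $s(\pp)=\gamma/(2\sqrt b)$ strictly between $\lambda$ and $\Lambda$, and let $G_n=H-\ell_{n\pp}$. For rational $u$ and rational $\eps>-b$, $\eps\neq0$, Lemma \ref{lem:lln} gives
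\begin{equation}\label{eq:drift}
\limsup_{n\to\infty}\frac{G_n(\eps n)-G_n(u)}{n}\leq\eps\left(\Lambda-\gamma\,\frac{\sqrt{b+\eps}-\sqrt b}{\eps}\right)\,.
\end{equation}
The factor in parentheses tends to $\Lambda-s(\pp)$ as $\eps\to0$.

Suppose that $\lambda<s(\pp)<\Lambda$. Then the right side of \eqref{eq:drift} is negative for some $\eps<0$. For large $n$ we thus have $\eps n<x<y$ and $G_n(\eps n)<G_n(x)$. Now \eqref{eq:three} forces $G_n(x)\leq G_n(y)$, which means that $D_{n\pp}(x,y)\leq H(y)-H(x)$. If $\|\zz\|$ is large, $s(\zz)$ is close to $\lambda$ and $n=\lceil-z_2\rceil$, then $n\pp$ lies below and to the right of $\zz$. Hence $D_\zz(x,y)\leq D_{n\pp}(x,y)$ by \eqref{eq:cross}, and the first inequality follows.

Suppose that $\Lambda<s(\pp)<\lambda$. Then the right side of \eqref{eq:drift} is negative for some $\eps>0$. For large $n$ we have $x<y<\eps n$ and $G_n(\eps n)<G_n(y)$, so \eqref{eq:three} forces $G_n(y)\leq G_n(x)$. Taking $n=\lfloor-z_2\rfloor$, so that $n\pp$ lies above and to the left of $\zz$, we get $H(y)-H(x)\leq D_{n\pp}(x,y)\leq D_\zz(x,y)$.
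\end{pf}

To apply this lemma we need one admissible function with a nontrivial slope. We obtain it by averaging over the source, in the spirit of \cite{DaHa,JaRa1}.

\begin{lem}\label{lem:one}
The environment can be coupled with a random function $H$ that is a.s.\ admissible and has a slope $\Lambda$, possibly random, with $\P(0<\Lambda<\infty)>0$.
\end{lem}
\begin{pf}
Let $\ww_n$ be uniform on $[-2n,-n]^2$ and independent of the environment. Put $H_n(x)=\ell_{\ww_n}(x)-\ell_{\ww_n}(0)$ for $x\geq-n$, and $H_n(x)=H_n(-n)$ for $x<-n$. Write $g(u,t)=\E L(\0,(u,t))$. For $-n\leq x<y\leq n$, cancellation in the integral over $u$ and \eqref{eq:mean} give
\begin{align*}
\E\big(H_n(y)-H_n(x)\big)&=\frac1{n^2}\int_n^{2n}\!\!\int_n^{2n}\big(g(u+y,t)-g(u+x,t)\big)\,du\,dt\\
&\leq\frac1{n^2}\int_n^{2n}\!\!\int_{2n+x}^{2n+y}g(u,t)\,du\,dt\ \leq\ 3\gamma(y-x)\,.
\end{align*}
Since $H_n$ is nondecreasing and $H_n(0)=0$, the sequence is tight in $\R^\Q$. By Lemmas \ref{lem:three} and \ref{lem:weak}, a subsequence converges in law to an admissible $H$. This limit is nondecreasing, $H(0)=0$, and $\E H(1)\leq3\gamma$ by Fatou's lemma.

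A fixed translation changes the law of $\ww_n$ by $O(1/n)$ in total variation. Therefore the increments $H(k+1)-H(k)$, $k\in{\mathbb Z}$, form a stationary sequence. By Birkhoff's theorem and monotonicity, $H$ a.s.\ has a slope $\Lambda$, and $\E\Lambda=\E H(1)<\infty$.

It remains to see that $\E H(1)>0$. By \eqref{eq:super},
\[L(\0,(1,1))\leq H_n(1)+\big\{L(\ww_n,(1,1))-L(\ww_n,(1,0))\big\}\,.\]
By translation and reflection in the diagonal, the laws of the two terms on the right differ by $O(1/n)$ in total variation. Hence $\P(H(1)\geq\delta)\geq\frac12\P\big(L(\0,(1,1))\geq2\delta\big)$, which is positive for small $\delta>0$.
\end{pf}

\begin{prop}\label{prop:limit}
For fixed $\lambda>0$ and $x<y$, the variables $\Dup_\lambda(x,y)$ and $\Dlo_\lambda(x,y)$ are a.s.\ equal, and their mean is $\lambda(y-x)$.
\end{prop}
\begin{pf}
The functions $\overline m(r)=\E\Dup_1(0,r)$ and $\underline m(r)=\E\Dlo_1(0,r)$ are nondecreasing, with values in $[0,\infty]$, and $\underline m\leq\overline m$. The map $(x,t)\mapsto(\lambda x,t/\lambda)$ divides $s(\zz)$ by $\lambda$, so
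\begin{equation}\label{eq:scaling}
\Dup_\lambda(x,x+h)\eqd\Dup_1(0,\lambda h)\qquad\mbox{and}\qquad\Dlo_\lambda(x,x+h)\eqd\Dlo_1(0,\lambda h)\,.
\end{equation}
It is therefore enough to show that $\overline m(r)\leq r\leq\underline m(r)$ for every rational $r>0$.

By Birkhoff's theorem for nonnegative variables, a.s., for all rational $\lambda,h>0$,
\[\frac1k\sum_{j=0}^{k-1}\Dup_\lambda(jh,(j+1)h)\to\overline m(\lambda h)\qquad(k\to\infty)\,,\]
and likewise for $\Dlo_\lambda$ and $\underline m$. Fix one realization of the coupling of Lemma \ref{lem:one} in which these limits and Lemma \ref{lem:compare} hold, and $H$ is admissible with slope $0<\Lambda<\infty$. Sum the inequalities of Lemma \ref{lem:compare} over the intervals $(jh,(j+1)h]$. Since $H(kh)/k\to\Lambda h$, we obtain, for rational $\lambda,h>0$,
\[\overline m(\lambda h)\leq\Lambda h\ \mbox{ if }\lambda<\Lambda\,,\qquad\underline m(\lambda h)\geq\Lambda h\ \mbox{ if }\lambda>\Lambda\,.\]
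Take $h=r/\lambda$ and let $\lambda$ tend to $\Lambda$ from each side. This gives $\overline m(r)\leq r\leq\underline m(r)$.
\end{pf}

As in \cite{CP}, we identify a locally finite measure $\nu$ on $\R$ with the right-continuous function given by $\nu(x)=\nu([0,x])$ for $x\geq0$ and $\nu(x)=-\nu((x,0))$ for $x<0$. For a random measure, the words stationary, ergodic and mixing refer to translations of $\R$.

\begin{coro}\label{coro:nu}
For each $\alpha\in(\pi,3\pi/2)$ there is a random measure $\nu_\alpha$, determined by the environment in the lower half-plane, such that \eqref{eq:limit} holds a.s.\ for each fixed $x<y$. It is stationary and mixing, and $\E\nu_\alpha(1)=\lambda(\alpha)$. In particular, it a.s.\ has slope $\lambda(\alpha)$.
\end{coro}
\begin{pf}
By Proposition \ref{prop:limit}, for each fixed $x$ the limit $B(x)$ of $\ell_\zz(x)-\ell_\zz(0)$ in direction $\alpha$ exists a.s.\ and has mean $\lambda(\alpha)x$. It is nondecreasing in $x$. The function $\nu_\alpha(x):=\inf\{B(q):q\in\Q,\ q>x\}$ is nondecreasing and right-continuous. For fixed $x$ it is at least $B(x)$ and has the same mean, so the two agree a.s. The measure $\nu_\alpha$ is thus a function of the environment that commutes a.s.\ with each horizontal translation, and it inherits stationarity and mixing. The last claim is the ergodic theorem.
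\end{pf}

In \cite{CP}, the mass of $(x,y]$ is defined as $L(\cc,(y,0))-L(\cc,(x,0))$, where $\cc$ is a point at which the semi-infinite geodesics in direction $\alpha$ from $(x,0)$ and $(y,0)$ have merged. By the equality case of \eqref{eq:super}, this number equals $D_\zz(x,y)$ for every $\zz$ beyond $\cc$ on their common part. Letting $\zz$ go to infinity along that path, for all rational $x<y$, shows that their measure is a.s.\ our $\nu_\alpha$.

\section{Time invariance for the interacting fluid system}\label{sec:fluid}

Let $\calN$ be the set of locally finite measures $\nu$ on $\R$ with $\liminf_{v\to-\infty}\nu(v)/v>0$. The fluid system started from $\nu\in\calN$ is the measure-valued process defined by
\begin{gather*}
M^\nu_t((x,y]):=L_\nu(y,t)-L_\nu(x,t)\,,\quad\mbox{where}\\
L_\nu(x,t):=\sup_{v\leq x}\big\{\nu(v)+L((v,0),(x,t))\big\}\qquad(x\in\R,\ t\geq0)\,.
\end{gather*}
Informally, a Poisson point of weight $\omega$ pulls to its own position the first $\omega$ units of fluid on its right \cite[Section 4]{CP}. The supremum is a.s.\ finite: Lemma \ref{lem:lln} with $\pp=(-1,-\delta)$ and $\delta\downarrow0$ shows that $L((v,0),(x,t))=o(|v|)$.

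A random initial measure is always taken independent of the environment in the upper half-plane. It is \emph{time invariant}, and its law is an \emph{equilibrium measure}, if $M^\nu_t\eqd\nu$ for all $t\geq0$. By Corollary \ref{coro:nu}, $\nu_\alpha$ belongs to $\calN$ and has the required independence.

\begin{prop}\label{prop:invariant}
Fix $t>0$, and let $\nu^t_\alpha$ be the measure of Corollary \ref{coro:nu} constructed on the line $\R\times\{t\}$ instead of $\R\times\{0\}$. Then $M_t^{\nu_\alpha}=\nu_\alpha^t$ a.s. In particular, $\nu_\alpha$ is time invariant.
\end{prop}
\begin{pf}
Let $\zz_n=n\vec\alpha$. It suffices to prove that, for each fixed $x$,
\begin{equation}\label{eq:evolve}
L(\zz_n,(x,t))-L(\zz_n,\0)\to L_{\nu_\alpha}(x,t)\quad\mbox{a.s.},
\end{equation}
since by taking differences the two measures then agree on all rational intervals.

As $K\to\infty$ we have $\nu^t_\alpha((-K,x])/K\to\lambda(\alpha)>0$, whereas $\E L((-K,0),(x,t))=O(\sqrt K)$ by \eqref{eq:mean}. So the inequality
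\[\nu^t_\alpha((-K,x])>L((-K,0),(x,t))\]
has probability tending to one, and a.s.\ it holds for infinitely many integers $K>|x|$. Fix such a $K$. For large $n$,
\[L(\zz_n,(x,t))>L(\zz_n,(-K,t))+L((-K,0),(x,t))\,.\]
The right side bounds the weight of every path from $\zz_n$ to $(x,t)$ that meets $\{-K\}\times[0,t]$. A geodesic therefore avoids this segment and meets the horizontal axis in $[-K,x]$. Hence
\begin{equation}\label{eq:dp}
L(\zz_n,(x,t))-L(\zz_n,\0)=\max_{-K\leq v\leq x}\big\{\ell_{\zz_n}(v)-\ell_{\zz_n}(0)+L((v,0),(x,t))\big\}\,.
\end{equation}

Let $S$ consist of $x$ and the first coordinates of the Poisson points in $\R\times(0,t]$. This set is locally finite and independent of the lower half-plane. So a.s.\ $\ell_{\zz_n}(v)-\ell_{\zz_n}(0)\to\nu_\alpha(v)$ for all $v\in S$. Replacing $v$ by the first point of $S\cap[v,x]$ does not change $L((v,0),(x,t))$, and does not decrease $\ell_{\zz_n}(v)$ or $\nu_\alpha(v)$. The maximum in \eqref{eq:dp} may thus be taken over the finite set $S\cap[-K,x]$, and it converges to
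\[\max_{-K\leq v\leq x}\big\{\nu_\alpha(v)+L((v,0),(x,t))\big\}\,.\]
The left side of \eqref{eq:dp} does not depend on $K$, and $K$ can be taken arbitrarily large. This proves \eqref{eq:evolve}.
\end{pf}

\section{Uniqueness of the equilibrium measure}\label{sec:unique}

We can now state the theorem of Cator and Pimentel and complete its proof.

\begin{thm}\label{thm:main}
Assume that $\gamma(F)<\infty$, as is the case when $F$ has an exponential moment. For every $\alpha\in(\pi,3\pi/2)$,
\[M_t^{\nu_\alpha}\eqd\nu_\alpha\quad\mbox{for all }t\geq0\,.\]
The measure $\nu_\alpha$ is stationary and mixing, hence ergodic, and
\[\E\nu_\alpha(1)=\frac{\gamma(F)}2\sqrt{\tan\alpha}\,.\]
Conversely, let $\nu\in\calN$ be a random measure that is time invariant, stationary and ergodic. Then $0<\E\nu(1)<\infty$, and $\nu\eqd\nu_\alpha$ for the angle $\alpha\in(\pi,3\pi/2)$ determined by
\[\tan\alpha=\left(\frac{2\,\E\nu(1)}{\gamma(F)}\right)^2\,.\]
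\end{thm}
\begin{pf}
The statements about $\nu_\alpha$ are Corollary \ref{coro:nu} and Proposition \ref{prop:invariant}. For the converse, the ergodic theorem shows that $\nu$ a.s.\ has slope $\Lambda:=\E\nu(1)\in[0,\infty]$, and $\Lambda>0$ because $\nu\in\calN$. Take $\nu$ independent of the whole environment, and start the fluid system from $\nu$ at time $-n$:
\[H_n(x):=\sup_{v}\big\{\nu(v)+\ell_{(v,-n)}(x)\big\}-\sup_{v}\big\{\nu(v)+\ell_{(v,-n)}(0)\big\}\qquad(x\in\Q)\,.\]
By time invariance, every $H_n$ has the law of $(\nu(x)-\nu(0))_{x\in\Q}$. Lemmas \ref{lem:three} and \ref{lem:weak} give an admissible $H$ with this same law, and therefore with slope $\Lambda$.

If $\Lambda=\infty$, then Lemma \ref{lem:compare} gives $H(1)\geq\Dup_\lambda(0,1)$ for every $\lambda$. This is impossible: by \eqref{eq:scaling} and Corollary \ref{coro:nu}, $\Dup_\lambda(0,1)\eqd\Dup_1(0,\lambda)$ tends to infinity in probability as $\lambda\to\infty$. Thus $\Lambda=\lambda(\alpha)$, with $\alpha$ as in the statement.

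Let $0<\lambda'<\Lambda<\lambda''$, and let $x<y$ be rational. By Lemma \ref{lem:compare}, a.s.,
\[\Dup_{\lambda'}(x,y)\leq H(y)-H(x)\leq\Dlo_{\lambda''}(x,y)\,.\]
The mass $\nu_\alpha((x,y])$ a.s.\ lies between the same bounds, by Proposition \ref{prop:limit} and by \eqref{eq:cross} applied to sources of equal height. Consequently,
\[\E\big|H(y)-H(x)-\nu_\alpha((x,y])\big|\leq(\lambda''-\lambda')(y-x)\,.\]
Letting $\lambda',\lambda''\to\Lambda$, we find that a.s.\ $H(y)-H(x)=\nu_\alpha((x,y])$ for all rational $x<y$. The masses of the rational intervals determine a measure, so $\nu\eqd\nu_\alpha$.
\end{pf}

\end{document}
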